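\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Navier--Stokes--Korteweg equations with vacuum]{Finite-energy solutions with vacuum for the \\ one-dimensional Navier--Stokes--Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions to the compressible Navier--Stokes--Korteweg equations on the one-dimensional torus are constructed for the viscosity $\nu\rho^\beta$ and the capillarity $\kappa\rho^\alpha$ whenever $\beta\ge0$, $\alpha>-2$, and $\alpha>2\beta-4$. The initial data only need to have finite energy and may contain vacuum. Earlier results admitting vacuum were confined to the strip $2\beta-3\le\alpha<2\beta-1$ and to data with finite Bresch--Desjardins entropy. The theorem settles a range left open by Antonelli, Bresch, and Spirito, needs no upper bound on $\alpha$, and includes constant coefficients. The proof rests on dissipation inequalities for the Korteweg stress, derived by systematic integration by parts. They are combined with an averaging over fluid particles and a minimum principle, which replace the renormalization of the velocity.
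\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes--Korteweg equations govern viscous compressible fluids whose free energy depends on the density gradient \cite{DuSe85}. They are used for liquid--vapor interfaces, shallow films with surface tension, and quantum fluids. The energy bounds the convective and capillary parts of the momentum flux only in $L^1$. Viscosity makes up for this where the density is positive, but its smoothing effect is lost in vacuum. Even in one space dimension, the known existence results with vacuum require that viscosity and capillarity degenerate at closely matched rates. We show that a one-sided condition on these rates is sufficient and that the data need no more than finite energy.

We consider the density $\rho$ and the velocity $v$ solving
\begin{align}
  & \rho_t + (\rho v)_x = 0 \quad\mbox{in }\T=\R/\Z,\ t>0, \label{1.mass} \\
  & (\rho v)_t + (\rho v^2 + p(\rho))_x = (\mu(\rho)v_x)_x + \K_x, \label{1.mom} \\
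  & \rho(0,\cdot)=\rho^0, \quad (\rho v)(0,\cdot)=\rho^0v^0, \label{1.ic}
\end{align}
with the pressure $p(\rho)=\rho^\gamma$, $\gamma>1$, and the Korteweg stress
\begin{align*}
  \K = (\rho k(\rho)\rho_x)_x - \frac12\big(\rho k'(\rho)+3k(\rho)\big)\rho_x^2.
\end{align*}
The viscosity and the capillarity are the power functions
\begin{align*}
  \mu(\rho)=\nu\rho^\beta, \quad k(\rho)=\kappa\rho^\alpha, \quad \nu,\kappa>0.
\end{align*}
The exponents $(\alpha,\beta)=(0,0)$ give the classical model with constant coefficients, $(0,1)$ the viscous shallow-water equations with surface tension, and $\alpha=-1$ the quantum Navier--Stokes equations.

\subsection{State of the art}

Danchin and Desjardins \cite{DaDe01} and Haspot \cite{Has11} studied weak solutions in the energy class when the density stays away from zero. Results with vacuum use, besides the energy, the Bresch--Desjardins (BD) entropy \cite{BDL03},
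\begin{align*}
  E(\rho,v) = \int_\T\bigg(\frac\rho2v^2 + h(\rho) + \frac{k(\rho)}{2}\rho_x^2\bigg)dx, \quad
  E_{BD}(\rho,v) = \frac12\int_\T\rho\bigg(v+\frac{\mu(\rho)}{\rho^2}\rho_x\bigg)^2dx,
\end{align*}
where $h(\rho)=\rho^\gamma/(\gamma-1)$. Germain and LeFloch \cite{GeLe16} isolated two structural conditions. The \emph{strong coercivity condition} states that the Korteweg term has a good sign in the BD entropy balance. It holds exactly for $2\beta-4\le\alpha\le2\beta-1$. The \emph{tame capillarity condition} states that viscosity dominates capillarity near vacuum, which means that $\alpha\ge2\beta-3$. Weak solutions that may contain vacuum were obtained in \cite{GeLe16} for $\beta>2/3$ and $2\beta-3<\alpha\le-1$. Global strong solutions without vacuum can be found in \cite{BuHa22,CCDZ15}.

The closest result to ours is due to Antonelli, Bresch, and Spirito \cite{ABS25}, who use the letters $\alpha$ and $\beta$ in the opposite order. They prove global existence for
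\begin{align}\label{1.ABS}
  2\beta-3\le\alpha<2\beta-1, \quad \alpha>-2, \quad 1/2<\beta<2\gamma,
\end{align}
and for data with finite energy and finite BD entropy. In items ii) and iv) of the remark following their main theorem, they point out two open problems:
\begin{itemize}
\item[(Q1)] Do global weak solutions exist if $2\beta-4<\alpha<2\beta-3$, $\alpha>-2$, $\beta>1/2$?
\item[(Q2)] Can global weak solutions be constructed from finite energy alone?
\end{itemize}

In three dimensions, weak solutions with vacuum are known for viscosities satisfying the BD relation and particular capillarities \cite{AnSp22,BVY22,LaVa18}. Large strong solutions have recently been found for positive densities and suitably related coefficients \cite{GHMZ26,HMZ26}. J\"ungel and Philipp \cite{JuPh26} construct weak solutions for $\beta=1$ and $-1\le\alpha\le0$. Their main tool is a dissipation inequality for the Korteweg term, proved by the systematic integration-by-parts method of \cite{JuMa06}. Their restriction $\alpha\ge-1$ is again the tame capillarity condition. In both \cite{ABS25} and \cite{JuPh26}, the velocity is renormalized as in \cite{LaVa18}. This produces the product of the Korteweg stress and the velocity gradient, and tameness is needed to bound it.

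\subsection{Key ideas}

We work with the quantities
\begin{align}\label{1.w}
  \sigma(\rho)=\sqrt{\rho^3k(\rho)}, \quad w=\frac{\sigma(\rho)}{\rho^2}\rho_x, \quad
  q=\frac{\rho\sigma'(\rho)}{\sigma(\rho)}, \quad r(\rho)=\frac{\sigma(\rho)}{\mu(\rho)}.
\end{align}
The capillary energy density equals $\rho w^2/2$, and
\begin{align}\label{1.K}
  \K = (\sigma w)_x - q\rho w^2 = \sigma w_x.
\end{align}
For our coefficients, $q=(\alpha+3)/2$ and $r=\sqrt\kappa\rho^\theta/\nu$ with $\theta=q-\beta$. The conditions $\alpha>-2$ and $\alpha>2\beta-4$ become $q>1/2$ and $\theta>-1/2$.

Smooth approximate solutions converge strongly wherever the limit density is positive. The whole problem is to show that $\rho v^2+q\rho w^2$ does not leave a residual pressure on the vacuum set. This does not follow from the energy bound; see Remark \ref{rem.foam}. We distinguish three regimes.

If $|\theta|<1/2$, we use the idea of \cite{JuPh26} in the form
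\begin{align}\label{1.ineq}
  \int_\T\K(\rho^\lambda w)_xdx \ge C_0\bigg(\int_\T\frac{\rho^\lambda}{\sigma}
  \big(\K^2+\rho^2w^4\big)dx + \max_\T\rho^{\lambda+1}|w|^3\bigg).
\end{align}
The BD entropy corresponds to $\lambda=-\theta$. We choose $\lambda=|\theta|$, so that the energy controls the initial term. The velocity is not truncated. Instead, we average the test function over a fixed small amount of mass, which removes the quadratic convective term from the limit process. The weighted bound for $\K$ and the pointwise bound for $w$ in \eqref{1.ineq} are just what is needed to undo the averaging. This answers (Q1).

If $\theta>0$ and $\beta>0$, a primitive of the momentum plus a suitable function of the density is a supersolution of a parabolic equation at low densities. We apply a minimum principle to it and deduce that no kinetic or capillary energy remains on the vacuum set. Functions of this type go back to Kazhikhov and Shelukhin \cite{KaSh77}, and the underlying effective velocity appears in \cite{BuHa22,Jue11} for constant $r$. Our penalization is modeled on the variational principle for sticky particles of E, Rykov, and Sinai \cite{ERS96}.

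If $\beta=0$, this supersolution is unbounded in vacuum. We then return to systematic integration by parts, now with weights depending on the primitive of the momentum. The resulting inequality bounds the capillary energy at low densities by its initial value.

\subsection{Main result}

We set $\Omega_T=[0,T]\times\T$ and
\begin{align*}
  \psi(\rho)=\frac{2\sqrt\kappa}{\alpha+2}\rho^{\alpha/2+1}, \quad\mbox{such that}\quad \sqrt\rho\,w=\psi(\rho)_x.
\end{align*}
As in the theory of thin-film equations \cite{BeFr90}, the degenerate flux is defined on the positivity set of the density.

\begin{definition}[Finite-energy weak solution]\label{def.weak}
Let $\rho\in C^0(\Omega_T)$ be nonnegative and let $P=\{\rho>0\}$. The pair $(\rho,v)$ is a finite-energy weak solution to \eqref{1.mass}--\eqref{1.ic} if the following holds.
\begin{itemize}
\item[(i)] If $\beta>0$, then $v,v_x\in L^2_{\rm loc}(P)$, and both functions are extended by zero outside of $P$. If $\beta=0$, then $v\in L^2(0,T;H^1(\T))$. In both cases, $w=0$ outside of $P$ and
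\begin{align*}
  \psi(\rho)\in L^\infty(0,T;H^1(\T)), \quad \sqrt\rho\,v\in L^\infty(0,T;L^2(\T)), \quad
  \sqrt{\mu}\,v_x\in L^2(\Omega_T).
\end{align*}
\item[(ii)] For all $\phi\in C_0^\infty([0,T)\times\T)$,
\begin{align}
  & \int_\T\rho^0\phi(0)dx + \int_{\Omega_T}(\rho\phi_t+\rho v\phi_x)dxdt = 0, \label{1.wmass} \\
  & \int_\T\rho^0v^0\phi(0)dx + \int_{\Omega_T}\big(\rho v\phi_t
  + (\rho v^2+p-\mu v_x+q\rho w^2)\phi_x + \sigma w\phi_{xx}\big)dxdt = 0. \label{1.wmom}
\end{align}
\item[(iii)] For a.e.\ $t\in(0,T)$,
\begin{align}\label{1.ei}
  E((\rho,v)(t)) + \int_0^t\int_\T\mu v_x^2dxds \le E(\rho^0,v^0).
\end{align}
\end{itemize}
\end{definition}

The initial data are only assumed to have positive mass and finite energy:
\begin{align}\label{1.data}
  \rho^0\ge0, \quad M:=\int_\T\rho^0dx>0, \quad \psi(\rho^0)\in H^1(\T), \quad \sqrt{\rho^0}v^0\in L^2(\T),
\end{align}
where $\sqrt{\rho^0}v^0=0$ on $\{\rho^0=0\}$.

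\begin{theorem}\label{thm.ex}
Let $\gamma>1$, $\nu,\kappa,T>0$, and
\begin{align*}
  \beta\ge0, \quad \alpha>-2, \quad \alpha>2\beta-4.
\end{align*}
For all initial data satisfying \eqref{1.data}, there exists a finite-energy weak solution to \eqref{1.mass}--\eqref{1.ic} on $[0,T]$.
\end{theorem}

This gives a positive answer to (Q1), and to (Q2) for all exponents in the theorem. The admissible set contains \eqref{1.ABS} as well as the region $\alpha>2\beta-1$, where strong coercivity fails. We do not treat $\alpha\le2\beta-4$; see Remark \ref{rem.range}. The viscous term is compared with that of \cite{ABS25} in Remark \ref{rem.visc}.

\subsection{Organization of the paper}

Section \ref{sec.prep} contains inequality \eqref{1.ineq} and the supersolution property. Approximate solutions and their limit away from vacuum are the subject of Section \ref{sec.approx}. The momentum equation is verified in Section \ref{sec.I} for $|\theta|<1/2$, in Section \ref{sec.II} for $\theta>0$ and $\beta>0$, and in Section \ref{sec.III} for $\beta=0$. We close with some remarks in Section \ref{sec.rem}.


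\section{Preparations}\label{sec.prep}

In this section, $\mu$ and $\sigma$ are arbitrary smooth positive functions on $(0,\infty)$, and we use the notation \eqref{1.w}--\eqref{1.K}. Functions on $\T$ are identified with periodic functions on $\R$. We write $f^*$ for the uncentered Hardy--Littlewood maximal function in $x$ and recall that $\|f^*\|_{L^2(\T)}\le C\|f\|_{L^2(\T)}$.

\subsection{Basic identities}

Let $(\rho,v)$ be a smooth solution with $\rho>0$, and set $D_t=\pa_t+v\pa_x$. The momentum equation reads as
\begin{align}\label{2.F}
  \rho D_tv = F_x, \quad\mbox{where } F=\mu v_x+\sigma w_x-p.
\end{align}
The mass equation gives the rule
\begin{align}\label{2.rule}
  f_x=\rho u \quad\Longrightarrow\quad \rho D_tu=(D_tf)_x.
\end{align}
For a smooth function $g(\rho)$, we apply it to $f=f(\rho)$ with $f'=g\sigma/\rho$:
\begin{align}\label{2.w}
  f_x=\rho gw, \quad D_tf=-g\sigma v_x, \quad \rho D_t(gw)=-(g\sigma v_x)_x.
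\end{align}
Equations \eqref{2.F} and \eqref{2.w} with $g=1$ imply the energy equality
\begin{align}\label{2.energy}
  \frac{d}{dt}\int_\T\Big(\frac\rho2(v^2+w^2)+h(\rho)\Big)dx + \int_\T\mu v_x^2dx = 0.
\end{align}
Finally, by \eqref{1.mom}, there exists a \emph{momentum potential} $U(t,x)$, $x\in\R$, such that
\begin{align}\label{2.U}
  U_x=\rho v, \quad U_t=F-\rho v^2, \quad\mbox{and hence}\quad D_tU=F.
\end{align}
It is periodic in $x$ if the total momentum vanishes.

\subsection{An auxiliary inequality}

\begin{theorem}\label{thm.ineq}
Let $-1<\lambda<1/2$. There exists $C_0>0$, depending on $\lambda$ but not on the function $\sigma$, such that \eqref{1.ineq} holds for all smooth $\rho:\T\to(0,\infty)$.
\end{theorem}

The integral part of this inequality is essentially known; see \cite{GeLe16} for power functions and \cite[Sec.~2]{ABS25} for more general coefficients. We follow the method of \cite{JuMa06,JuPh26}, which yields at once the uniformity in $\sigma$ and the pointwise bound.

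\begin{proof}
Let $\xi_1=\rho w^2$ and $\xi_2=\sigma w_x=\K$. Since $\rho_x=\rho^2w/\sigma$, we have
\begin{align}\label{2.xi}
  (\rho^\lambda w)_x=\frac{\rho^\lambda}{\sigma}(\xi_2+\lambda\xi_1), \quad
  (\rho^{\lambda+1}w^3)_x=\frac{\rho^\lambda}{\sigma}\big(3\xi_1\xi_2+(\lambda+1)\xi_1^2\big).
\end{align}
The integral of the second expression vanishes. We add $(2-\lambda)/9$ times this ``dummy'' integral:
\begin{align*}
  \int_\T\K(\rho^\lambda w)_xdx = \int_\T\frac{\rho^\lambda}{\sigma}
  \bigg\{\bigg(\xi_2+\frac{1+\lambda}{3}\xi_1\bigg)^2+\frac{(1+\lambda)(1-2\lambda)}{9}\xi_1^2\bigg\}dx.
\end{align*}
The quadratic form is positive definite, which gives the integral bound. The function $w$ vanishes at a maximum point of $\rho$. Thus, $\max\rho^{\lambda+1}|w|^3$ is bounded by the $L^1(\T)$ norm of the second expression in \eqref{2.xi}, and hence by $C\int_\T\rho^\lambda\sigma^{-1}(\xi_1^2+\xi_2^2)dx$.
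\end{proof}

\subsection{A supersolution at low densities}\label{sec.super}

Suppose that $r=\sigma/\mu$ is nondecreasing and smaller than $1/2$ on some interval $(0,\rho_*]$. We define $g(\rho)>1$ by
\begin{align*}
  g+\frac1g=\frac1r \quad\mbox{on }(0,\rho_*], \qquad g=g(\rho_*)\quad\mbox{on }[\rho_*,\infty).
\end{align*}
On $(0,\rho_*]$, the function $g$ is smooth and nonincreasing, and $\mu/2\le g\sigma\le\mu$. Let $\Phi$ be a primitive of $g\sigma/\rho$.

\begin{lemma}\label{lem.super}
The functions $\Xi=U+\Phi(\rho)$ and $u=v+g(\rho)w$ satisfy $\Xi_x=\rho u$ and
\begin{align*}
  D_t\Xi\ge\frac{\sigma}{g}u_x-p \quad\mbox{on }\{\rho<\rho_*\}.
\end{align*}
\end{lemma}

\begin{proof}
We use \eqref{2.w}, \eqref{2.U}, and $\mu-g\sigma=\sigma/g$ to find that $\Xi_x=\rho u$ and
\begin{align*}
  D_t\Xi = (\mu-g\sigma)v_x+\sigma w_x-p = \frac\sigma g\big(u_x-g'(\rho)\rho_xw\big)-p.
\end{align*}
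It remains to observe that $g'\le0$ and $\rho_xw\ge0$.
\end{proof}


\section{Construction of approximate solutions}\label{sec.approx}

The assumptions of Theorem \ref{thm.ex} are in force from now on. Definition \ref{def.weak} is Galilean invariant, so we may assume that $\int_\T\rho^0v^0dx=0$. Unless stated otherwise, the constants $c,C>0$ are independent of the parameter $\eps\in(0,1/8)$.

\subsection{Smooth solutions of an approximate system}

If $\beta>0$, we replace the coefficients by
\begin{align*}
  \sigma_\eps=\sigma+\eps^2\sqrt\rho, \quad r_\eps=r+\eps, \quad
  \mu_\eps=\frac{\sigma_\eps}{r_\eps}, \quad k_\eps=\frac{\sigma_\eps^2}{\rho^3}, \quad
  \psi_\eps=\psi+\eps^2\log\rho.
\end{align*}
If $\beta=0$, the coefficients are left unchanged. In both cases, $\psi_\eps'=\sqrt{k_\eps}$ and
\begin{align}\label{3.coef}
  \mu_\eps\le\mu+\eps\sqrt\rho, \quad \frac12\le q_\eps:=\frac{\rho\sigma_\eps'}{\sigma_\eps}\le q, \quad
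  \zeta_\eps:=\frac{\sigma_\eps}{\sqrt\rho}\le\zeta+\eps^2,
\end{align}
where $\zeta=\sigma/\sqrt\rho=(\alpha/2+1)\psi$. The function $\zeta_\eps$ is increasing.

We define $\rho_\eps^0$ by $\psi(\rho_\eps^0)=a_\eps(\psi^0_\eps+\eps)$, where $\psi^0_\eps$ is a mollification of $\psi(\rho^0)$ and $a_\eps\to1$ is chosen such that $\rho_\eps^0$ has mass $M$. To obtain $v_\eps^0$, we mollify $\sqrt{\rho^0}v^0$, divide by $\sqrt{\rho_\eps^0}$, and subtract the constant that makes the total momentum vanish. This constant tends to zero. Since $\eps^2|(\log\rho_\eps^0)_x|\le C\eps|\psi(\rho_\eps^0)_x|$, we have
\begin{align}\label{3.data}
  \rho_\eps^0\to\rho^0\ \mbox{uniformly}, \quad
  \sqrt{\rho_\eps^0}v_\eps^0\to\sqrt{\rho^0}v^0, \quad
  \psi_\eps(\rho_\eps^0)_x\to\psi(\rho^0)_x \quad\mbox{in }L^2(\T).
\end{align}
In particular, the initial energies converge to $E(\rho^0,v^0)$.

\begin{lemma}\label{lem.smooth}
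The approximate system has a smooth solution $(\rho_\eps,v_\eps)$ on $\Omega_T$ with $0<\rho_\eps\le C$. Setting $w_\eps=\sigma_\eps(\rho_\eps)\rho_\eps^{-2}\pa_x\rho_\eps$, we have
\begin{align}\label{3.est}
  \sup_{0<t<T}\int_\T\rho_\eps(v_\eps^2+w_\eps^2)dx+\int_{\Omega_T}\mu_\eps(\pa_xv_\eps)^2dxdt\le C.
\end{align}
If $\beta=0$, the momentum potential can be chosen such that $|U_\eps|\le C$.
\end{lemma}

\begin{proof}
We omit the index $\eps$ on the solution.

\emph{Step 1: Bounds for the density.} Consider a smooth solution on $[0,T')$ with $T'\le T$. Estimate \eqref{3.est} follows from \eqref{2.energy}. At each time, $\rho$ takes the value $M$ somewhere, and $|\psi(\rho)_x|\le|\psi_\eps(\rho)_x|=\sqrt\rho|w|$. This shows that $\rho\le C$. If $\beta>0$, the bound for $\eps^2(\log\rho)_x$ gives $\rho\ge c(\eps)>0$.

Let $\beta=0$. We normalize $U$ by $\int_\T\rho Udx=0$ at $t=0$. The oscillation of $U(t,\cdot)$ is at most $\|\rho v\|_{L^1(\T)}\le C$, and
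\begin{align*}
  \frac{d}{dt}\int_\T\rho Udx=\int_\T\rho Fdx=\int_\T\big(\nu\rho v_x-\rho p-(1+q)\rho^2w^2\big)dx
\end{align*}
is bounded in $L^1(0,T')$. Hence, $|U|\le C_U$. Since $\theta=q>0$, Lemma \ref{lem.super} applies if $r(\rho_*)=1/4$. We choose $\Phi(\rho_*)=0$. Whenever $\min_x\Xi<-C_U$, every minimum point satisfies $\rho<\rho_*$, $u=0$, and $u_x\ge0$, and therefore $\Xi_t\ge-p(\rho_*)$. It follows that
\begin{align*}
  \Xi\ge\min\big\{\min_x\Xi(0,x),-C_U\big\}-Tp(\rho_*).
\end{align*}
Because of $g\sigma\ge\nu/2$, we have $\Phi(\rho)\to-\infty$ as $\rho\to0$, and again $\rho\ge c(\eps)>0$.

\emph{Step 2: Existence.} The constants in this step may depend on $\eps$. In the mass coordinate $y\in\R/M\Z$, where $\pa_x=\rho\pa_y$, equations \eqref{1.mass}, \eqref{2.F}, and \eqref{2.w} become a system for $\rho$ and $z=(v,w)$:
\begin{align*}
  \rho_t=-\rho^2v_y, \quad z_t=(A(\rho)z_y)_y-(p(\rho)_y,0), \quad
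  A=\rho\begin{pmatrix}\mu_\eps&\sigma_\eps\\-\sigma_\eps&0\end{pmatrix}.
\end{align*}
It propagates the constraint $w=\sigma_\eps\rho_y/\rho$. Let $S$ be the symmetric matrix with diagonal entries $1$ and off-diagonal entries $s\in(0,1)$. The form
\begin{align*}
  a\cdot SAa=\rho\big((\mu_\eps-s\sigma_\eps)a_1^2+s\mu_\eps a_1a_2+s\sigma_\eps a_2^2\big), \quad a\in\R^2,
\end{align*}
is uniformly positive definite for $\rho$ in a compact subset of $(0,\infty)$ if $s$ is small. We are thus dealing with a strongly parabolic system coupled to an ordinary differential equation, and the usual contraction argument provides a smooth local solution.

By Step 1, $\rho$ stays in a compact subset of $(0,\infty)$ and $\|\rho_y\|_{L^2}\le C$. The test function $-Sz_{yy}$ and the inequality $\|z_y\|_{L^\infty}^2\le2\|z_y\|_{L^2}\|z_{yy}\|_{L^2}$ lead to
\begin{align*}
  \frac{d}{dt}\int z_y\cdot Sz_ydy+c\|z_{yy}\|_{L^2}^2
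  &\le C\|\rho_y\|_{L^2}(1+\|z_y\|_{L^\infty})\|z_{yy}\|_{L^2} \\
  &\le\frac c2\|z_{yy}\|_{L^2}^2+C(1+\|z_y\|_{L^2}^2).
\end{align*}
Gronwall's lemma bounds $z$ in $L^\infty(0,T';H^1)$. By the constraint, a bound for $z$ in $H^j$ is a bound for $\rho$ in $H^{j+1}$. The same estimate for the differentiated system therefore controls all higher derivatives by induction, and the solution extends to $[0,T]$.
\end{proof}

\subsection{Limit $\eps\to0$ away from vacuum}

\begin{lemma}\label{lem.limit}
There exists $(\rho,v)$ such that, for a subsequence, $\rho_\eps\to\rho$ uniformly in $\Omega_T$ and
\begin{align}
  (v_\eps,w_\eps)\to(v,w), \quad \pa_x(v_\eps,w_\eps)\rightharpoonup\pa_x(v,w)
  &\quad\mbox{in }L^2_{\rm loc}(P), \label{3.loc} \\
  \rho_\eps v_\eps\to\rho v, \quad \sigma_\eps w_\eps\to\sigma w, \quad
  \mu_\eps\pa_xv_\eps\rightharpoonup\mu v_x &\quad\mbox{in }L^2(\Omega_T). \label{3.glob}
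\end{align}
The limit has all properties of Definition \ref{def.weak}, except possibly \eqref{1.wmom}. It satisfies \eqref{1.wmom} if
\begin{align}\label{3.goal}
  \lim_{\delta\to0}\limsup_{\eps\to0}\int_{\{\rho\le\delta\}}\rho_\eps(v_\eps^2+w_\eps^2)dxdt=0.
\end{align}
\end{lemma}

\begin{proof}
The functions $\rho_\eps$ are equicontinuous in $x$, since $\psi(\rho_\eps)$ is bounded in $L^\infty(0,T;H^1)$, and $\pa_t\rho_\eps$ is bounded in $L^\infty(0,T;H^{-1})$. Hence, a subsequence converges uniformly.

Let $[t_1,t_2]\times I\subset P$ be a compact rectangle. For small $\eps$, the density and the coefficients are bounded from above and below on it. In particular, $v_\eps$ is bounded in $L^2(t_1,t_2;H^1(I))$, and $v_\eps$, $w_\eps$ are bounded in $L^\infty(t_1,t_2;L^2(I))$. For $\chi\in C_0^\infty(I)$, equations \eqref{2.F} and \eqref{2.w} give, without the index $\eps$,
\begin{align*}
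  \frac{d}{dt}\int_I\chi^2\rho vwdx+\int_I\chi^2\sigma w_x^2dx
  &=\int_I(\chi^2)_x(\rho v^2w-Fw+\sigma vv_x)dx \\
  &\phantom{xx}+\int_I\chi^2\big(\sigma v_x^2-(\mu v_x-p)w_x\big)dx.
\end{align*}
The cubic term is at most $C\|v\|_{L^\infty(I)}$, and each $w_x$ on the right-hand side carries a factor $\chi$. By Young's inequality, $\chi\pa_xw_\eps$ is bounded in $L^2$. On a smaller interval, $\rho_\eps v_\eps$ and $\rho_\eps w_\eps$ are therefore bounded in $L^2(t_1,t_2;H^1)$. Their time derivatives $(F-\rho v^2)_x$ and $-(\rho vw+\sigma v_x)_x$ are bounded in $L^2(t_1,t_2;H^{-1})$. The Aubin--Lions lemma and a diagonal argument yield \eqref{3.loc}, together with a.e.\ convergence in $P$. We have $\sqrt\rho\,w=\psi(\rho)_x$ in $P$, and both sides vanish a.e.\ outside of $P$.

The set $\{\rho\ge\delta\}$ is compact in $P$. On its complement, the factors $\sqrt{\rho_\eps}$, $\zeta_\eps(\rho_\eps)$, and, if $\beta>0$, $\sqrt{\mu_\eps(\rho_\eps)}$ are uniformly small for small $\delta$ and $\eps$; see \eqref{3.coef}. Thus, \eqref{3.glob} follows from \eqref{3.est} and \eqref{3.loc}, except for the viscous term when $\beta=0$. In that case, $v_\eps(t,\cdot)$ has a zero since the total momentum vanishes. So $v_\eps$ is bounded in $L^2(0,T;H^1(\T))$, and we define $v$ on $\Omega_T$ as its weak limit.

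Equation \eqref{1.wmass} is now clear, and \eqref{1.ei} follows from \eqref{2.energy}, \eqref{3.data}, Fatou's lemma, and weak lower semicontinuity. If \eqref{3.goal} holds, then $\rho_\eps v_\eps^2+q_\eps\rho_\eps w_\eps^2\to\rho v^2+q\rho w^2$ in $L^1(\Omega_T)$, which proves \eqref{1.wmom}.
\end{proof}


\section{Limit $\eps\to0$ for $2\beta-4<\alpha<2\beta-2$}\label{sec.I}

In this section, $|\theta|<1/2$. This implies that $\beta=q-\theta>0$.

\subsection{Entropy estimate}

We define $G=\mu v_x+\sigma w_x$ in $P$ and $G=0$ elsewhere, and we set $F=G-p(\rho)$. The functions $G_\eps$ and $F_\eps$ are defined in the same way from the approximate solutions.

\begin{lemma}\label{lem.entropy}
It holds that
\begin{align}\label{4.reg}
  \int_P\frac{G^2}{\zeta(\rho)}dxdt<\infty, \quad \zeta(\rho)_x\in L^3(0,T;L^\infty(\T)).
\end{align}
Moreover, $F_\eps\rightharpoonup F$ in $L^2(\Omega_T)$ and $F=\mu v_x+(\sigma w)_x-q\rho w^2-p$ in the sense of distributions on $(0,T)\times\T$.
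\end{lemma}

\begin{proof}
Let $\lambda=|\theta|$. Since the densities are bounded,
\begin{align}\label{4.r}
  c\rho_\eps^\lambda\le r_\eps(\rho_\eps)\le C\rho_\eps^{-\lambda}.
\end{align}
We combine \eqref{2.F} and \eqref{2.w} with $g=\rho^\lambda$, omitting the index $\eps$:
\begin{align*}
  \frac{d}{dt}\int_\T\rho^{1+\lambda}vwdx+\int_\T\K(\rho^\lambda w)_xdx+\int_\T\rho^\lambda wp_xdx
  =\int_\T\rho^\lambda\sigma v_x^2dx-\int_\T\mu v_x(\rho^\lambda w)_xdx.
\end{align*}
The integral under the time derivative is bounded by \eqref{3.est}, and $wp_x\ge0$. By \eqref{4.r} and \eqref{2.xi}, we have $\rho^\lambda\sigma\le C\mu$ and
\begin{align*}
  |\mu v_x(\rho^\lambda w)_x|\le\frac{C_0}{2}\frac{\rho^\lambda}{\sigma}(\K^2+\rho^2w^4)
  +C\frac{\rho^\lambda}{\sigma}(\mu v_x)^2, \quad
  \frac{\rho^\lambda}{\sigma}(\mu v_x)^2\le C\mu v_x^2.
\end{align*}
We apply Theorem \ref{thm.ineq} and integrate in time. As $\rho^{1/2}\le C\rho^\lambda$, this gives
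\begin{align}\label{4.est}
  \int_{\Omega_T}\frac{G_\eps^2+(\rho_\eps w_\eps^2)^2}{\zeta_\eps(\rho_\eps)}dxdt
  +\int_0^T\|\sqrt{\rho_\eps}w_\eps\|_{L^\infty(\T)}^3dt\le C.
\end{align}
Property \eqref{4.reg} follows from \eqref{3.loc}, the bound $|\zeta(\rho_\eps)_x|\le C\sqrt{\rho_\eps}|w_\eps|$, and weak lower semicontinuity. By \eqref{4.est}, the functions $G_\eps$ and $\rho_\eps w_\eps^2$ are small in $L^2(\{\rho\le\delta\})$ for small $\delta$ and $\eps$. Together with \eqref{3.loc}, this shows that $G_\eps\rightharpoonup G$ in $L^2(\Omega_T)$ and $q_\eps\rho_\eps w_\eps^2\to q\rho w^2$ in $L^1(\Omega_T)$. The formula for $F$ follows from \eqref{1.K} and \eqref{3.glob}.
\end{proof}

In view of this lemma, equation \eqref{1.wmom} is equivalent to
\begin{align}\label{4.goal}
  \int_\T\rho^0v^0\phi(0)dx+\int_{\Omega_T}\rho v(\phi_t+v\phi_x)dxdt=\int_{\Omega_T}F\phi_xdxdt.
\end{align}

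\subsection{Averaging over fluid particles}

Let $0<2\delta<M$, and let $\eta_\delta$ be an even, smooth, $M$-periodic function with integral one over a period, with $0\le\eta_\delta\le1/\delta$, and with support in $[-\delta,\delta]+M\Z$. We set
\begin{align*}
  N(t,x,y)=\eta_\delta\bigg(\int_y^x\rho(t,z)dz\bigg), \quad
  \A_\delta f(t,x)=\int_\T N(t,x,y)\rho(t,y)f(t,y)dy.
\end{align*}
The kernel $N$ is symmetric and periodic in $x$ and $y$. In the mass coordinate $\int_0^x\rho dz$, the operator $\A_\delta$ is the convolution with $\eta_\delta$. Hence, for each $t$, it preserves constants, is a contraction on $L^2(\rho dx)$, and converges strongly to the identity in this space as $\delta\to0$.

Let us first form $N$ and $\A_\delta$ with the approximate solution. Then
\begin{align*}
  N_t+v(x)N_x+v(y)N_y=0, \quad \rho(y)N_x=-\rho(x)N_y.
\end{align*}
The mass equation and an integration by parts in $y$ yield
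\begin{align*}
  D_t\A_\delta\phi=\A_\delta D_t\phi, \quad
  \pa_x\A_\delta\phi=\rho(x)\int_\T N(x,y)\phi_y(y)dy.
\end{align*}
Therefore, the test function $\A_\delta\phi$ in \eqref{2.F} gives
\begin{align}\label{4.av}
  \int_\T\rho^0v^0\A_\delta\phi(0)dx+\int_{\Omega_T}\rho v\,\A_\delta(\phi_t+v\phi_x)dxdt
  =\int_{\Omega_T}(\A_\delta F)\phi_xdxdt.
\end{align}
The convective term is now the integral of $N(x,y)(\rho v)(x)(\rho v)(y)\phi_y(y)$, so it involves the momentum only. As $\eps\to0$, the kernels and densities converge uniformly, the momenta strongly in $L^2$, and $F_\eps$ weakly in $L^2$. Consequently, \eqref{4.av} holds for the limit $(\rho,v)$.

\subsection{Limit $\delta\to0$}

By the properties of $\A_\delta$ and dominated convergence in time, the left-hand side of \eqref{4.av} converges to that of \eqref{4.goal}. The right-hand side is integrated with respect to the Lebesgue measure, so we have to show that the averaged stress vanishes on the vacuum set in the limit.

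\begin{lemma}\label{lem.av}
It holds that $\A_\delta F\to F$ in $L^1(\Omega_T)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We fix a time $t$ such that
\begin{align*}
  L(t)=\|\zeta(\rho(t))_x\|_{L^\infty(\T)}, \quad D(t)=\int_{P_t}\frac{G^2}{\zeta(\rho)}dx
\end{align*}
are finite, where $P_t=\{\rho(t,\cdot)>0\}$. For $x\in\R$, the set $I=\{y:|\int_x^y\rho dz|\le\delta\}$ is a compact interval of mass $2\delta$. As $\delta\to0$, it decreases to $\{x\}$ if $x\in P_t$, and to a subset of $\{\rho(t,\cdot)=0\}$ otherwise. Since $\rho$ is continuous, $\A_\delta p\to p$ pointwise and boundedly. To treat $G$, we set $R=\max_I\rho$ and distinguish two cases.

If $\min_I\rho\ge R/2$, then $2\delta\ge R|I|/2$, and for all $a\in\R$,
\begin{align}\label{4.case1}
  |\A_\delta G(x)-a|\le\frac R\delta\int_I|G-a|dy\le\frac{4}{|I|}\int_I|G-a|dy.
\end{align}

If $\min_I\rho<R/2$, then $I$ contains an interval on which $\rho\ge R/2$ and whose endpoints carry the values $R/2$ and $R$. Its length is at least $(\zeta(R)-\zeta(R/2))/L(t)=c\zeta(R)/L(t)$. This gives $\delta\ge cR\zeta(R)/L(t)$, and by Jensen's inequality,
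\begin{align}\label{4.case2}
  |\A_\delta G(x)|^2\le\frac1\delta\int_I\rho G^2dy
  \le\frac{R\zeta(R)}{\delta}\int_{I\cap P_t}\frac{G^2}{\zeta(\rho)}dy
  \le CL(t)\int_{I\cap P_t}\frac{G^2}{\zeta(\rho)}dy.
\end{align}

For $x\in P_t$, the first case occurs for small $\delta$, and \eqref{4.case1} shows that $\A_\delta G(x)\to G(x)$ at Lebesgue points. For $x\notin P_t$, the second case occurs for all $\delta$, and $I\cap P_t$ decreases to the empty set. Hence, $\A_\delta G(x)\to0=G(x)$ by \eqref{4.case2}. In all cases,
\begin{align*}
  |\A_\delta G|\le4G^*+C\sqrt{L(t)D(t)},
\end{align*}
and this function belongs to $L^1(\Omega_T)$ by \eqref{4.reg}. We conclude by dominated convergence.
\end{proof}

This proves \eqref{4.goal} and hence Theorem \ref{thm.ex} for $|\theta|<1/2$.


\section{Limit $\eps\to0$ for $\alpha>2\beta-3$ and $\beta>0$}\label{sec.II}

We assume that $\theta>0$ and $\beta>0$, and we prove \eqref{3.goal}. Until Section \ref{sec.concl}, all functions refer to the approximate solution, and we omit the index $\eps$, except on $q_\eps$.

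We fix $\rho_*$ by $\sqrt\kappa\rho_*^\theta/\nu=1/4$. The approximate ratio $r$ is increasing and smaller than $1/2$ on $(0,\rho_*]$, so Section \ref{sec.super} applies. We set
\begin{align*}
  m(\rho)=\int_0^\rho\frac{\sigma(a)}{a}da, \quad \Phi(\rho)=\int_0^\rho\frac{g(a)\sigma(a)}{a}da.
\end{align*}
It follows from \eqref{3.coef}, $g>1$, and $g\sigma\le\mu$ that
\begin{align}\label{5.Phi}
  \sqrt\kappa\rho^q\le\sigma\le qm\le q\Phi \quad\mbox{for }\rho>0, \qquad
  \Phi\le\frac\nu\beta\rho^\beta+2\sqrt\rho \quad\mbox{for }\rho\le\rho_*.
\end{align}

\subsection{A penalized minimum problem}

Let $\tau>0$ be small. The smallness conditions on $\tau$ below do not depend on $\eps$, and the constants $C$ do not depend on $\tau$. For $x,y\in\R$, we introduce
\begin{align*}
  W(t,x,y)=\int_x^y(z-x)\rho(t,z)dz\ge0, \quad
  e(t,x)=\frac1\tau\int_{|z-x|\le2}\rho(t,z)\bigg(|v(t,z)|-\frac{|z-x|}{4\tau}\bigg)_+dz,
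\end{align*}
where $a_+=\max\{0,a\}$. We claim that
\begin{align}\label{5.e}
  U(x)-U(y)\le\frac{W}{4\tau}+\tau e(x), \quad
  \int_\T edx\le4\int_\T\rho v^2dx, \quad \tau e\le C\tau^{1/3}.
\end{align}
Indeed, $U(x)-U(y)-W/(4\tau)$ is bounded by the integral of $\rho(|v|-|z-x|/(4\tau))$ between $x$ and $y$. This gives the first inequality if $|y-x|\le2$. Otherwise, the part $|z-x|\ge1$ consists of $j\ge1$ full periods and an incomplete one. It contributes at most $(j+1)\|\rho v\|_{L^1(\T)}-jM/(4\tau)$, which is negative for small $\tau$. The second inequality follows from Fubini's theorem. For the third one, we split the integral at $|z-x|=\ell$ to obtain $\tau e\le C(\sqrt\ell+\tau/\ell)$ from \eqref{3.est}, and we choose $\ell=\tau^{2/3}$.

For $1/2\le s\le1$, we define
\begin{align*}
  B_s(t,x,y)=\Xi(t,y)-U(t,x)-\tau^2+s\bigg(\frac{W(t,x,y)}{\tau}+m(\rho(t,x))\bigg), \quad
  H_s=\min_{y\in\R}B_s.
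\end{align*}
With $b=\tau(e+\tau)\le C\tau^{1/3}$, the first inequality in \eqref{5.e} gives
\begin{align*}
  B_s\ge\Phi(\rho(y))+\frac{W}{4\tau}+\frac12m(\rho(x))-b.
\end{align*}
Thus, the minimum is attained and $H_s\ge-b$. Moreover, $B_s(t,x,y)\le0$ implies that
\begin{align}\label{5.small}
  \sigma(\rho(y))\le qb, \quad W\le4\tau b, \quad U(x)-U(y)\le2b, \quad
  \rho(x),\rho(y)\le\delta_\tau,
\end{align}
where $\delta_\tau=C\tau^{1/(3q)}$ by \eqref{5.Phi}. It also implies that $|y-x|\le2$, since otherwise $W\ge M$. We take $\tau$ so small that $\delta_\tau<\min\{\rho_*,M/2\}$.

\begin{lemma}\label{lem.H}
For all $x$ and $s$, the function $\min\{H_s,0\}$ is Lipschitz continuous in $t$. For a.e.\ $t$ such that $H_s(t,x)<0$, it holds at $(t,x)$ that
\begin{align}\label{5.H}
  \frac16\rho(v^2+w^2)\le\pa_tH_s+(\sigma w)_x+2\mu|v_x|+(q+2)(e+\tau)+\delta_\tau^\gamma.
\end{align}
\end{lemma}

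\begin{proof}
The function $B_s$ is of class $C^1$, and only $|y-x|\le2$ is relevant. This gives the Lipschitz continuity. At a time of differentiability with $H_s<0$, we have $\pa_tH_s=\pa_tB_s(t,x,y)$ for any minimizer $y$. At this point, $\rho(y)<\rho_*$, and the optimality conditions read as
\begin{align*}
  \pa_yB_s=\rho(y)\Big(u(y)+\frac s\tau(y-x)\Big)=0, \quad u_y(y)\ge-\frac s\tau.
\end{align*}
By the first condition, we may replace $\pa_t$ by $\pa_t+v(y)\pa_y$. The mass equation yields $(\pa_t+v(y)\pa_y)W=U(y)-U(x)$. Hence, by Lemma \ref{lem.super} and \eqref{5.small},
\begin{align*}
  \pa_t\Big(\Xi(y)+\frac s\tau W\Big)
  \ge-\frac{\sigma(\rho(y))}{\tau}-p(\rho(y))-\frac s\tau\big(U(x)-U(y)\big)
  \ge-(q+2)\frac b\tau-\delta_\tau^\gamma.
\end{align*}
The remaining part of $B_s$ is evaluated at $x$. By \eqref{2.U}, \eqref{1.K}, and \eqref{2.w},
\begin{align*}
  \pa_t\big(-U+sm(\rho)\big)=\rho(v^2-svw+q_\eps w^2)+p-(\sigma w)_x-(\mu+s\sigma)v_x.
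\end{align*}
We have $v^2-|vw|+w^2/2\ge(v^2+w^2)/6$, $q_\eps\ge1/2$, and $\sigma\le\mu$ at $x$. Adding the two formulas finishes the proof.
\end{proof}

\subsection{A cutoff function}

To integrate by parts in the term $(\sigma w)_x$, we average over $s$. Let
\begin{align*}
  \chi(t,x)=2\int_{1/2}^1\mathrm{1}_{\{H_s(t,x)<0\}}ds.
\end{align*}

\begin{lemma}\label{lem.chi}
There exists $\delta_\tau'>0$, independent of $\eps$, such that $\mathrm{1}_{\{\rho\le\delta_\tau'\}}\le\chi\le\mathrm{1}_{\{\rho\le\delta_\tau\}}$. Moreover, $\chi$ is periodic and Lipschitz continuous in $x$, and $\|\zeta(\rho)\chi_x\|_{L^2(\Omega_T)}\le C$.
\end{lemma}

\begin{proof}
The upper bound is contained in \eqref{5.small}. The lower bound follows from \eqref{5.Phi} and $B_s(t,x,x)\le2\Phi(\rho(x))-\tau^2$. Next, $H_s<0$ is equivalent to $s<\omega$, where
\begin{align*}
  \omega(t,x)=\sup_{y\in\R}\frac{U(x)-\Xi(y)+\tau^2}{W(x,y)/\tau+m(\rho(x))}.
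\end{align*}
Hence, $\chi=\min\{1,(2\omega-1)_+\}$. The quotient can be at least $1/2$ only if $|y-x|\le2$, so $\chi$ is Lipschitz continuous.

We have $\chi_x=0$ a.e.\ outside of $\{1/2<\omega<1\}$. At almost every point of this set, $\chi_x$ is twice the $x$-derivative of the quotient at a maximizer $y$. Then $B_\omega(t,x,y)=0$, so \eqref{5.small} holds. With $n=|\int_x^y\rho dz|=|\pa_xW|$ and $\sigma\le qm$, we find that
\begin{align}\label{5.chix}
  \zeta|\chi_x|\le2\zeta\,\frac{\rho|v|+\rho|w|+n/\tau}{W/\tau+m}
  \le2q\sqrt\rho(|v|+|w|)+\frac{2\zeta n}{W+\tau m},
\end{align}
where $\rho$, $v$, $w$, $\zeta$, and $m$ are evaluated at $x$.

Let $d$ be the distance from $x$ to the nearest point with density $2\rho(x)$. Such a point exists, since $2\rho(x)<M$. We have $\sqrt\rho\,w=\zeta(\rho)\rho_x/\rho$ with an increasing function $\zeta$. The integral of $\sqrt\rho|w|$ between these two points is therefore at least $\zeta(\rho(x))\log2$, which shows that $\zeta(\rho(x))/d\le2(\sqrt\rho\,w)^*(x)$.

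The part of the mass $n$ at distance at least $d$ from $x$ is at most $W/d$. The other part is at most $2\rho(x)\ell+W/\ell$ for every $\ell>0$, hence at most $3\sqrt{\rho(x)W}$. Using $W\le4\tau^2(e+\tau)$, we infer that
\begin{align*}
  \frac{\zeta n}{W+\tau m}\le\frac\zeta d+\frac{3\sigma\sqrt W}{\tau m}
  \le2(\sqrt\rho\,w)^*+6q\sqrt{e+\tau}.
\end{align*}
By \eqref{3.est} and \eqref{5.e}, the right-hand side of \eqref{5.chix} is bounded in $L^2(\Omega_T)$.
\end{proof}

\subsection{Passing to the limit}\label{sec.concl}

We integrate \eqref{5.H} over $\{H_s<0\}$ and average over $s\in[1/2,1]$. The time derivative contributes at most $\sup b\le C\tau^{1/3}$. The second term becomes
\begin{align*}
  \int_{\Omega_T}\chi(\sigma w)_xdxdt=-\int_{\Omega_T}(\zeta\chi_x)\sqrt\rho\,w\,dxdt,
\end{align*}
and $\chi_x=0$ a.e.\ outside of $\{\delta_\tau'\le\rho\le\delta_\tau\}$. The viscous term is at most $C(\delta_\tau^\beta+\delta_\tau^{1/2})^{1/2}$ by \eqref{3.coef} and \eqref{3.est}. Restoring the index $\eps$, we deduce from Lemma \ref{lem.chi} that
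\begin{align*}
  \int_{\{\rho_\eps\le\delta_\tau'\}}\rho_\eps(v_\eps^2+w_\eps^2)dxdt
  \le C\|\sqrt{\rho_\eps}w_\eps\|_{L^2(\{\delta_\tau'\le\rho_\eps\le\delta_\tau\})}
  +C\int_{\{\rho_\eps\le\delta_\tau\}}e_\eps dxdt+o(1),
\end{align*}
where $o(1)\to0$ as $\tau\to0$, uniformly in $\eps$.

Let $\eps\to0$ for fixed $\tau$. The first term on the right-hand side is covered by \eqref{3.loc}. By \eqref{3.glob}, $e_\eps\to e$ in $L^1(\Omega_T)$, where $e$ is formed with the limit $(\rho,v)$. Therefore,
\begin{align}\label{5.final}
  \limsup_{\eps\to0}\int_{\{\rho\le\delta_\tau'/2\}}\rho_\eps(v_\eps^2+w_\eps^2)dxdt
  \le C\|\sqrt\rho\,w\|_{L^2(\{0<\rho\le2\delta_\tau\})}+C\int_{\{\rho\le2\delta_\tau\}}e\,dxdt+o(1).
\end{align}
The first term tends to zero as $\tau\to0$. By Fubini's theorem, the integral of $e$ is at most $4\int_{Z_\tau}\rho v^2dzdt$, where
\begin{align*}
  Z_\tau=\big\{(t,z)\in P:\ \rho(t,x)\le2\delta_\tau\mbox{ for some }x\mbox{ with }|x-z|\le4\tau|v(t,z)|\big\}.
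\end{align*}
Since $\rho$ is continuous, almost every point of $P$ lies outside of $Z_\tau$ for small $\tau$. By dominated convergence, the right-hand side of \eqref{5.final} tends to zero. This proves \eqref{3.goal} and hence Theorem \ref{thm.ex} for $\theta>0$ and $\beta>0$.


\section{Limit $\eps\to0$ for constant viscosity}\label{sec.III}

Let $\beta=0$. Recall that the coefficients of the approximate system are then $\mu=\nu$ and $\sigma=\sqrt\kappa\rho^q$, that $|U_\eps|\le C$, and that $v_\eps$ is bounded in $L^2(0,T;H^1(\T))$. We prove \eqref{3.goal}, again omitting the index $\eps$ at first.

\subsection{A weighted dissipation inequality}

We introduce
\begin{align*}
  \Theta=\frac U\nu+\log\rho, \quad u=\frac v\nu+\frac w\sigma, \quad
  X=\sigma^2\rho u^2, \quad Y=\sigma^2(u_x+q\rho u^2).
\end{align*}
By \eqref{2.U} and \eqref{2.rule},
\begin{align}\label{6.Theta}
  \Theta_x=\rho u, \quad \nu D_t\Theta=\K-p, \quad \nu\rho D_tu=(\K-p)_x.
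\end{align}
Since $\sigma_x=q\rho w$, the terms $q\rho w^2$ cancel in $Y$, and
\begin{align*}
  R:=Y-(\K-p)=p+\frac{\sigma^2}{\nu}v_x+\frac q\nu\rho\sigma v\Big(\frac{\sigma v}{\nu}+2w\Big).
\end{align*}
It follows from $\rho\le C$, estimate \eqref{3.est}, and the bound for $v$ in $L^2(0,T;L^\infty(\T))$ that
\begin{align}\label{6.R}
  \|R/\sqrt\rho\|_{L^2(\Omega_T)}\le C.
\end{align}
For $0<\eta\le1$ and $L\ge1$, we define the weight $\chi=(1+Le^{\eta\Theta})^{-1}$. Since $U$ is bounded, $\chi$ is comparable to $(1+L\rho^\eta)^{-1}$, uniformly in $\eps$, $\eta$, and $L$.

\begin{lemma}\label{lem.const}
There exist $\eta\in(0,1]$ and $C>0$, independent of $\eps$ and $L$, such that for $0<t<T$,
\begin{align*}
  \int_\T(\chi X)(t)dx\le C\int_\T(\chi X)(0)dx+\frac CL.
\end{align*}
\end{lemma}

\begin{proof}
Let $f_j=\chi e^{j\Theta}$ and $\vartheta=d(\log\chi)/d\Theta\in[-\eta,0]$. The functions
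\begin{align*}
  A_1=\frac{f_{4q+1}}{\rho\sigma^4}=\frac{\chi}{\kappa^2}e^{(4q+1)U/\nu}, \quad
  A_2=\frac{f_{2q}}{\sigma^2}=\frac\chi\kappa e^{2qU/\nu}
\end{align*}
are comparable to $\chi$. We use the dummy integral
\begin{align*}
  0=\int_\T(f_{4q+1}u^3)_xdx=\int_\T A_1\big(3XY+(q+1+\vartheta)X^2\big)dx.
\end{align*}
As $q+1+\vartheta\ge q$, the Cauchy--Schwarz inequality gives
\begin{align}\label{6.ineq}
  \int_\T A_2X^2dx\le C_1\int_\T A_2Y^2dx,
\end{align}
where $C_1$ is independent of $\eps$, $\eta$, and $L$. By \eqref{6.Theta}, an integration by parts, and Young's inequality,
\begin{align*}
  \nu\frac{d}{dt}\int_\T f_{2q}\rho u^2dx
  &=-\int_\T f_{2q}(\K-p)\big(2u_x+(2q+\vartheta)\rho u^2\big)dx \\
  &=-\int_\T A_2(Y-R)(2Y+\vartheta X)dx
  \le\int_\T A_2(-Y^2+\eta^2X^2+3R^2)dx.
\end{align*}
We choose $\eta$ such that $C_1\eta^2\le1$. By \eqref{6.ineq}, the right-hand side is then at most $C\int_\T\chi R^2dx$. Its time integral is bounded by $C/L$, because of $\chi\rho\le C/L$ and \eqref{6.R}. Since $f_{2q}\rho u^2=A_2X$, the lemma follows.
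\end{proof}

\subsection{Passing to the limit}

Let $0<\delta<1/2$ and $L=(2\delta)^{-\eta}$. For small $\eps$, we have $\rho_\eps\le2\delta$ and hence $\chi\ge c$ on $\{\rho\le\delta\}$. The integral of $\rho_\eps v_\eps^2$ over this set is at most $C\delta$. Furthermore, $X=\rho_\eps(w_\eps+\sigma v_\eps/\nu)^2$, so that $\rho_\eps w_\eps^2\le2X+C\rho_\eps v_\eps^2$. Lemma \ref{lem.const} and \eqref{3.data} show that
\begin{align*}
  \limsup_{\eps\to0}\int_{\{\rho\le\delta\}}\rho_\eps(v_\eps^2+w_\eps^2)dxdt
  \le C\int_\T\frac{\rho^0(v^0)^2+|\psi(\rho^0)_x|^2}{1+L(\rho^0)^\eta}dx+\frac CL+C\delta.
\end{align*}
The numerator is integrable and vanishes a.e.\ on $\{\rho^0=0\}$. Thus, the right-hand side tends to zero as $\delta\to0$, which proves \eqref{3.goal}.

Sections \ref{sec.I}--\ref{sec.III} cover all exponents with $\beta\ge0$, $q>1/2$, and $\theta>-1/2$. The proof of Theorem \ref{thm.ex} is complete.


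\section{Remarks}\label{sec.rem}

\begin{remark}[Energy bounds do not give weak stability]\label{rem.foam}\rm
For large $A>0$, the equation $k(\rho)\rho_x^2/2=1+h(\rho)-A\rho$ has a solution shaped like a drop. It starts at $\rho=0$, increases to the first zero of the right-hand side, and returns to $\rho=0$. Its width depends continuously on $A$, and both its width and its height tend to zero as $A\to\infty$. Differentiating $w^2/2=(1+h)/\rho-A$ shows that $\K-p=-1$ inside the drop, for every $A$. Moreover, $\sigma w$ vanishes at its endpoints. Any chain of adjacent drops filling $\T$ is therefore a stationary weak solution with $v=0$.

Now keep the drops fixed on one half of $\T$ and let their number tend to infinity on the other half. The energy stays bounded and the densities converge uniformly. The stress of the limit equals $-1$ on the first half and $0$ on the second one, so the limit violates \eqref{1.wmom}. Thus, the class of Definition \ref{def.weak} is not closed under limits with bounded energy. Our proof avoids this scenario by using the positivity of the approximations and, for $\beta=0$, the strong convergence of the initial data.
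\end{remark}

\begin{remark}[Range for $\alpha$]\label{rem.range}\rm
The condition $\alpha>2\beta-4$ is needed only in Lemma \ref{lem.entropy}, where we require $-\theta\le\lambda<1/2$. By the characterization of strong coercivity in \cite{GeLe16}, the left-hand side of \eqref{1.ineq} can be negative for $\lambda>1/2$. If $-2<\alpha\le2\beta-4$, Lemma \ref{lem.limit} still provides a limit that solves \eqref{1.wmom} with an additional pressure, namely a nonnegative measure supported on $\{\rho=0\}$. We do not know whether this measure vanishes. For $\alpha\le-2$, the energy bound itself excludes vacuum.
\end{remark}

\begin{remark}[The viscous term]\label{rem.visc}\rm
In \cite{ABS25}, the viscous stress is identified through the relation $\mu v_x=(\mu v)_x-\mu_xv$ on the whole torus. In the range of (Q1), and more generally for $\theta\le0$, our solutions satisfy this relation. Indeed, let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The relation holds for $\mu_\delta(\rho)=\chi(\rho/\delta)\mu(\rho)$, which has compact support in $P$. Since
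\begin{align*}
  |\mu_\delta(\rho)_xv|\le C\frac\mu\sigma\rho|vw|\le C\rho|vw|\in L^1(\Omega_T),
\end{align*}
we can let $\delta\to0$. For $\theta>0$, the product $\mu_xv$ is not controlled by the energy. This is the reason for the formulation chosen in Definition \ref{def.weak}.
\end{remark}


\end{document}
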